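# A static black ring held in equilibrium by collisionless matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** An external gravitational field can remove the conical singularity of the static black ring, but the resulting distorted ring is a local solution with unspecified sources. We supply the sources. We prove that the five-dimensional Einstein–Vlasov system, for massive or massless neutral particles, has smooth, static, asymptotically flat solutions with an $S^1\times S^2$ horizon and no conical singularity. The construction gives any number of thin concentric rings, either alone or at arbitrary radii outside the photon sphere of a central black hole. We compute the mass of the matter that holds each ring. For a single ring we also derive an exact mass formula. Under sign conditions that our solutions satisfy, it shows that more than half of the total mass lies outside the horizon, and our solutions show that this fraction is optimal.

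## I. Introduction

A black hole surrounded by matter is often described by a vacuum metric that is valid only near the horizon and records the matter through its multipole moments [1]. This description covers many environments at once. It does not say whether the required field can be produced by matter that obeys its own equations of motion. The question is most pressing when the black object could not exist without the distortion.

The static black ring in five dimensions is such an object. The vacuum solution of Emparan and Reall [2] has a conical singularity, in agreement with the static uniqueness theorem [3]. Rotation removes the singularity [4]. Abdolrahimi, Mann and Tzounis [5] removed it with a static external field instead. Their solution is not asymptotically flat, its domain excludes the axis of the ring circle, and its continuation through a region containing matter is assumed. A similar local construction balances a black hole with a bubble [6].

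Static rings have also been balanced in Melvin-type magnetic fields [7], inside an expanding bubble of nothing [8] and, recently, in a Bertotti–Robinson universe [9]. These backgrounds are not asymptotically flat in the static frame. Kleihaus, Kunz and Radu [10] found balanced, asymptotically flat static rings numerically. They used a phantom scalar field, which violates the null energy condition, and reported that they found no balanced ring with a normal scalar field.

Here the matter is a gas of neutral particles moving on geodesics, described by the Vlasov equation. It has nonnegative pressures and satisfies the dominant and strong energy conditions. In four dimensions, axisymmetric static solutions without horizons were constructed near the Newtonian limit by Andréasson, Kunze and Rein [11]. Spherical shells around a black hole were obtained by Rein and by Andréasson [12], and small clouds around a Kerr black hole by Jabiri [13]. We know of no earlier asymptotically flat Einstein–Vlasov solution with matter and a nonspherical Killing horizon. Our main result is the following.

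**Theorem 1.** *Fix $0<v\le1$, $r_0\ge0$, positive numbers $\lambda_1,\dots,\lambda_n$, and distinct radii $R_1,\dots,R_n>r_0$ such that*
$$w_j^2:=\frac{r_0^2}{R_j^2-r_0^2}<v^2 .$$
*For every sufficiently small $\varepsilon>0$, the five-dimensional Einstein–Vlasov system for particles of rest mass $\sqrt{1-v^2}$ has a smooth, static, asymptotically flat, $U(1)^2$-invariant solution with these properties.*

*(a) The horizon has $n$ components of topology $S^1\times S^2$. If $r_0>0$ it also has one of topology $S^3$, whose Komar mass tends to $3\pi r_0^2/8$. All components are nondegenerate. The metric is smooth across them and on all axes.*

*(b) The $j$th ring is the product of a circle of radius $R_j$ and a round sphere of radius $2\lambda_j\varepsilon^7(R_j^2-r_0^2)^{-1/2}$, up to relative errors $O(\varepsilon^3)$ in its metric.*

*(c) The matter forms one compact halo around each ring, disjoint from the horizons and axes. As $\varepsilon\to0$, the Komar masses of halo and ring satisfy*
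$$\frac{M_j^{\rm halo}}{M_j^{H}}\longrightarrow\frac{(2+v^2)(1+2w_j^2)}{3(v^2-w_j^2)} .\tag{1}$$

A single black ring is the case $n=1$, $r_0=0$. The value $v=1$ gives massless particles. For $v<1$ the rest mass can be given any positive value by rescaling the momenta. The number $w_j$ is the speed of the circular orbit of radius $R_j$ around a Schwarzschild–Tangherlini black hole of radius $r_0$. Thus any radii outside the photon sphere $R=\sqrt2\,r_0$ are allowed if $v$ is close enough to 1. For a single ring the limit (1) is at least 1. Theorem 2 in Sec. VI gives a corresponding bound for rings of any thickness.

Two known facts suggest the mechanism. A thin ring in flat space is in equilibrium when its total tension vanishes [14], and thin rings bind both massive and massless particles [15]. Our particles travel along the ring in both directions with speed close to $v$, and their pressure offsets the tension of the horizon. By (1) the halo cannot be treated as test matter.

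In Sec. II we reduce the field equations. Section III describes the ring potentials and the regularity conditions. In Sec. IV we construct the distortion fields of given sources. In Sec. V we make the sources self-consistent and balance the rings. Section VI treats the horizon geometry and the masses, and Sec. VII is a summary. We set $G=c=1$ and use the signature $(-++++)$.

## II. Generalized Weyl form with collisionless matter

We consider metrics
$$ds^2=-e^{2U_0}dt^2+e^{2U_1}d\psi^2+e^{2U_2}d\phi^2+e^{2\nu}(d\rho^2+dz^2),\qquad W:=e^{U_0+U_1+U_2},\tag{2}$$
whose coefficients are functions on the half-plane $\rho>0$. The angles have period $2\pi$. In vacuum one may take $W=\rho$, but pressure in the $(\rho,z)$ plane prevents this.

The index $i=0,1,2$ labels $t,\psi,\phi$ and is summed only where shown. The indices $a,b$ label $\rho,z$. The operators $\nabla$, $\operatorname{div}$ and $\Delta_2$ are those of the flat half-plane, and $\Delta=\Delta_2+\rho^{-1}\partial_\rho$ is the Laplacian of an auxiliary $\mathbb R^3$. The nonzero Ricci components are
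$$R^i{}_i=-\frac{\operatorname{div}(W\nabla U_i)}{We^{2\nu}},\qquad R_{ab}=-\delta_{ab}\Delta_2\nu-\sum_i\left(D_aD_bU_i+U_{i,a}U_{i,b}\right),\tag{3}$$
where $D$ is the connection of $e^{2\nu}\delta_{ab}$. With $T$ the trace of the stress tensor, the equations in the Killing directions and their sum read
$$\operatorname{div}(W\nabla U_i)=s_i:=-8\pi e^{2\nu}W\left(T^i{}_i-\tfrac13T\right),\qquad \Delta_2W=s:=\sum_is_i=8\pi e^{2\nu}WT^a{}_a .\tag{4}$$

The distribution function $f\ge0$ is defined on the future mass shell of rest mass $m_*$. The Vlasov equation says that $f$ is constant along geodesics, and $T^{\alpha\beta}=\int fp^\alpha p^\beta d^4p/p^0$ in an orthonormal frame. The quantities
$$E=e^{U_0}p^0,\qquad J_1=e^{U_1}p^1,\qquad J_2=e^{U_2}p^2$$
are conserved. Hence the Vlasov equation holds if $f$ is locally a function $F(E,J_1,J_2)$.

We take $F$ even in $J_1$ and in $J_2$. The stress tensor is then diagonal, with $T^\rho{}_\rho=T^z{}_z$. Integration over the direction of $(p^\rho,p^z)$ turns $d^4p/p^0$ into $2\pi W^{-1}dE\,dJ_1dJ_2$. Therefore
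$$WT^\rho{}_\rho=P,\qquad WT^i{}_i=\frac{\partial P}{\partial U_i},\tag{5}$$
where
$$P(U_0,U_1,U_2)=\pi\int_{E>0}F\,\left(E^2e^{-2U_0}-J_1^2e^{-2U_1}-J_2^2e^{-2U_2}-m_*^2\right)_+dE\,dJ_1dJ_2 .$$

Suppose that $\nabla W\ne0$. Then there is a unique one-form $\omega$ such that
$$\left[\omega_aW_{,b}+\omega_bW_{,a}\right]^{\rm TF}=\Big[W_{,ab}-\frac{W_{,a}W_{,b}}W+W\sum_iU_{i,a}U_{i,b}\Big]^{\rm TF},\tag{6}$$
where TF denotes the trace-free part. By (3), the trace-free $ab$ equations are
$$d\nu=\omega .\tag{7}$$

Equations (4) and (7) imply all the Einstein equations. To see this, let $\mathcal E_{\alpha\beta}=G_{\alpha\beta}-8\pi T_{\alpha\beta}$, with trace $\mathcal E$. Equation (4) says that $\mathcal E^i{}_i=\mathcal E/3$ for each $i$, so $\mathcal E^a{}_a=0$. With (7) this gives $\mathcal E_{ab}=0$. The Vlasov stress tensor is conserved, so the Bianchi identity reduces to $\mathcal E\,dW=0$. Hence $\mathcal E=0$.

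We also need the integrability condition of (7). The flat divergence of the left side of (6) is
$$(\operatorname{div}\omega)W_{,b}+W_{,a}(\omega_{b,a}-\omega_{a,b})+s\,\omega_b .$$
If (4) holds, the divergence of the right side is $\frac12s_{,b}+\sum_is_iU_{i,b}$ plus a multiple of $W_{,b}$. By (5), $s=16\pi e^{2\nu}P$, and $\sum_is_i\,dU_i$ equals $-8\pi e^{2\nu}dP$ plus a multiple of $dW$. Taking the exterior product with $dW$, we find
$$|\nabla W|^2\,d\omega=s\;dW\wedge(d\nu-\omega).\tag{8}$$
This identity uses only (4) and (5), with $U_i\in C^3$ and $\nu\in C^1$.

## III. Black rings

### A. Undistorted potentials

The Newtonian potential of the half-line $z\ge c$ with linear density $1/2$ is
$$H_c=\tfrac12\ln\left(\sqrt{\rho^2+(z-c)^2}-z+c\right).$$
With $m_0=r_0^2/4$, the Schwarzschild–Tangherlini metric has $\bar U_0=H_{-m_0}-H_{m_0}$ and $\bar U_1=H_{m_0}$ [2]. For $r_0=0$ this is flat space.

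The circle of radius $R_j$ in the plane fixed by $\partial_\phi$ is the point $\rho=0$, $z=c_j:=m_0-R_j^2/2$. At this point
$$e^{\bar U_0}=N_j:=\sqrt{1-r_0^2/R_j^2},\qquad e^{\bar U_1}=R_j,\qquad \bar U_{0,z}=-\frac{w_j^2}{R_j^2},\qquad \bar U_{1,z}=-\frac1{R_j^2}.\tag{9}$$
We insert disjoint horizon rods $|z-c_j|\le m_j$, with potentials $V_j=H_{c_j-m_j}-H_{c_j+m_j}$, and put
$$\widetilde U_0=\bar U_0+\sum_jV_j,\qquad \widetilde U_1=\bar U_1,\qquad \widetilde U_2=\ln\rho-\widetilde U_0-\widetilde U_1 .$$
The line $\rho=0$ is divided into rods, which meet at corners. On a rod of type $i$, only $\widetilde U_i$ diverges, and it behaves as $\ln\rho$. Each inserted horizon lies between two rods on which the $\phi$ circle closes, so its topology is $S^1\times S^2$.

We call a smooth metric (2) *admissible* if it is vacuum outside a compact subset of the open half-plane, and the distortion fields $\widehat U_i=U_i-\widetilde U_i$ are continuous up to $\rho=0$ and tend to zero at infinity. We write $B=W/\rho=\exp\sum_i\widehat U_i$.

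### B. Regularity

We adapt the usual rod analysis [2,16] to admissible metrics. Near $\rho=0$ the function $W$ satisfies $\Delta_2W=0$ and extends oddly, with $W_{,\rho}=B>0$ on the axis. Together with its harmonic conjugate $Z$, it gives Weyl coordinates there.

Consider a corner $z_*$ with a rod of type $i$ below it and a rod of type $l$ above it. Define $X,Y\ge0$ by $W=XY$ and $Z-Z_*=(X^2-Y^2)/2$, and write
$$U_i=\ln X+h_i,\qquad U_l=\ln Y+h_l,\qquad e^{2\nu}(d\rho^2+dz^2)=e^{2\Omega}(dX^2+dY^2).$$
Let the third function $h$ be the remaining potential $U$. The change of coordinates alters the distances to the axis and to the corner by bounded factors, so the three functions $h$ are locally bounded. They solve the axisymmetric Laplace equation in $(W,Z)$ off the axis. A line is a removable set for bounded harmonic functions, so they are analytic in $W^2$ and $Z$.

In these variables (7) becomes
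$$d\Omega=Y(h_{i,W}\,dX-h_{i,Z}\,dY)+X(h_{l,Z}\,dX+h_{l,W}\,dY)+\frac W2\sum_h\left[(h_{,W}^2-h_{,Z}^2)\,dW+2h_{,W}h_{,Z}\,dZ\right].\tag{10}$$
This holds at the corner and along both adjacent open rods. Each $h_{,W}$ is divisible by $XY$, so $\Omega$ is analytic in $X^2$ and $Y^2$. Equation (10) also shows that $h_i-\Omega$ is constant on $X=0$ and that $h_l-\Omega$ is constant on $Y=0$.

Each rod therefore carries a positive constant $k=\lim_{\rho\to0}e^{U_i-\nu}/\rho$, where $i$ is its type. Along the line $z=z_*$ we have $X/Y\to1$, and so
$$\ln\frac{k_{\rm below}}{k_{\rm above}}=\lim_{\rho\to0}\,(U_i-U_l)(\rho,z_*).\tag{11}$$

If $\varphi$ is the Killing coordinate of the rod $X=0$, the corresponding part of the metric is
$$e^{2\Omega}(dX^2\pm k^2X^2d\varphi^2)+(\text{analytic in }X^2,Y^2)\,(X^2d\varphi)^2 .$$
On a spatial rod with $k=1$ this is smooth in the coordinates $X\cos\varphi$, $X\sin\varphi$. On a horizon it is smooth in the Kruskal coordinates $Xe^{\pm kt}$, and $k$ is the surface gravity $\kappa$. At a corner we make these substitutions for $X$ and $Y$ together.

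Near infinity, reflection and $B\to1$ give $Z+iW=z+i\rho+O(1/\varrho)$, where $\varrho^2=\rho^2+z^2$. We use the same notation there, with $Z_*=0$, $i=2$ and $l=1$. The functions $h$ are harmonic and tend to zero, so they have convergent expansions in decaying multipoles. By (10), $\Omega$ tends to a constant, and we fix the additive constant in $\nu$ so that this limit is zero. The metric then differs from the Minkowski metric by $O((X^2+Y^2)^{-1})$, with the corresponding decay of derivatives, and $k=1$ on both semi-infinite rods.

Now apply (11) at both ends of the $j$th ring. We have $U_0-U_2=2U_0+U_1-\ln\rho-\ln B$. The singular part $2V_j-\ln\rho$ is even in $z-c_j$ and cancels between the two ends. The logarithm of the ratio of the constants $k$ below and above the ring is thus
$$\mathcal D_j=\Big[\,2(U_0-V_j)+U_1-\ln B\,\Big]_{(0,\,c_j-m_j)}^{(0,\,c_j+m_j)} .\tag{12}$$
*An admissible metric with all $\mathcal D_j=0$ is therefore asymptotically flat, smooth on every axis, and smooth across its nondegenerate horizons.*

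For one ring, the metric near the axis is a distorted black ring of the class studied in [5]. In the notation of that paper, where $a_n$ and $b_n$ are the multipole moments of $\widehat U$ and $\widehat W$, the condition $\mathcal D=0$ reads
$$\sum_{n\ \rm odd}(2a_n+b_n)=\frac14\ln\frac{1+\mu}{1-\mu}.$$
This differs from the relation given in [5], which contains even multipoles and is imposed together with $\widehat W=-\widehat U/2$. We use only (12).

Finally, Komar masses are $3\pi/4$ times fluxes of $W\nabla U_0$. For a horizon of area $\mathcal A$ and for a halo they are
$$M^H=\frac{3\kappa\mathcal A}{16\pi}=\frac{3\pi}4\int_{\rm rod}B\,dz,\qquad M^{\rm halo}=\frac{3\pi}4\int s_0\,d\rho\,dz.\tag{13}$$
The total mass $M$ is the sum of these, and $U_0\sim-2M/(3\pi\varrho)$ at infinity.

## IV. Metric of the distorted rings

### A. Scales and trial sources

We choose
$$m_j=\lambda_j\varepsilon^7,\qquad d_j=\lambda_j\varepsilon^4,\qquad \delta=\frac{m_j}{d_j}=\varepsilon^3,\qquad \alpha_j=\frac{\varepsilon\lambda_j}{R_j^2}.$$
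The length $d_j$ will be the coordinate size of the halo. Near one ring we drop the index $j$ and put
$$\rho=d\cdot x,\qquad z=c+d\cdot y,\qquad r^2=x^2+y^2,\qquad dV=2\pi x\,dx\,dy .$$
In these coordinates the horizon is the short rod $|y|\le\delta$.

Let $K$ be a closed rectangle in $x>0$, and let $\zeta$ be a smooth cutoff supported in its interior. *Trial data* consist, for each ring, of four functions $\sigma,\tau_0,\tau_1,\tau_2$ supported in $\operatorname{supp}\zeta$ and satisfying
$$0\le\sigma\le\frac\Lambda x,\qquad q:=\int\sigma\,dV\in[q_-,q_+],\qquad \|\sigma\|_{C^{1,1/2}}\le A,\qquad \|\tau_i\|_{C^{1,1/2}}\le\varepsilon^2 .\tag{14}$$
We fix $q_\pm,\Lambda,K,\zeta,A$ in Sec. V, independently of $\varepsilon$. All estimates are uniform over the trial data. On each rectangle the sources are
$$s_i=\frac{4\pi\delta}d\,x\,(\gamma_i\sigma+\tau_i),\qquad (\gamma_0,\gamma_1,\gamma_2)=\tfrac23\left(2+v^2,\,-1-2v^2,\,v^2-1\right).\tag{15}$$
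Note that
$$\sum_i\gamma_i=0,\qquad 2\gamma_0+\gamma_1=2,\qquad \gamma:=\gamma_0-v^2\gamma_1>0 .$$
We write $\Phi(\mathbf p)=-\int\sigma(\mathbf p')\,|\mathbf p-\mathbf p'|^{-1}dV'$ for the Newtonian potential of $\sigma$.

### B. Distortion fields

We now solve (4) with the sources (15). The equation for $W=\rho B$ is
$$B_{,\rho\rho}+\frac2\rho B_{,\rho}+B_{,zz}=\frac s\rho ,$$
which is Poisson's equation in $\mathbb R^4$. Its source contains only the $\tau_i$. Let $\varrho_j$ be the distance to $(0,c_j)$. The solution tending to 1 obeys
$$|\nabla^k(B-1)|\le C\varepsilon^5\sum_j\frac{d_j^2}{(d_j+\varrho_j)^{2+k}},\qquad k=0,1,2.\tag{16}$$
The bound for $k=2$ also holds for $B_{,\rho}/\rho$, which is an eigenvalue of the Hessian in $\mathbb R^4$. In the rescaled coordinates, $B-1=O(\varepsilon^5)$ in $C^{3,1/2}$ near $K$. For small $\varepsilon$ it follows that $W>0$ and $W_{,\rho}>0$ throughout $\rho>0$.

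For $i=0,1$ write $\widehat U_i=G_i+e_i$, where $G_i$ is the decaying solution of $\Delta G_i=s_i/\rho$. Then (4) is equivalent to
$$\Big(\Delta-\frac{\Delta\sqrt B}{\sqrt B}\Big)\big(\sqrt B\,e_i\big)=\frac{g_i}{\sqrt B},\qquad g_i=(1-B)\frac{s_i}\rho-\nabla B\cdot\nabla(\widetilde U_i+G_i).\tag{17}$$
On the unscaled $\mathbb R^3$ we use the norm
$$\|g\|_*=\sup_{\mathbf p}\int\frac{|g(\mathbf p')|}{|\mathbf p-\mathbf p'|}\,d^3p' .$$
By (16), $\|\Delta\sqrt B\|_*=O(\varepsilon^5)$. The function $g_i$ contains three kinds of terms.

1. The term $(1-B)s_i/\rho$ has norm $O(\varepsilon^5\delta)=O(\varepsilon^8)$.

2. In a fixed neighborhood of a ring, $\nabla\bar U_i$ is bounded, and $\nabla B\cdot\nabla\bar U_i$ contributes $O(\varepsilon^5d)$. Elsewhere we write this product as $(B_{,\rho}/\rho)(\rho\bar U_{i,\rho})+B_{,z}\bar U_{i,z}$. Here $\rho\bar U_{i,\rho}$ is bounded, and $|\bar U_{i,z}|$ is bounded by the sum of the inverse distances to $(0,\pm m_0)$. The contribution is $O(\varepsilon^5d^2)$.

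3. The gradients of $V_j$ and of the part of $G_i$ due to the $j$th halo are bounded at $\mathbf p'$ by $C\int|\mathbf p'-\mathbf p''|^{-2}dz''$, where $\mathbf p''$ runs over the $j$th horizon rod. Also $|\nabla B|\le C\varepsilon^5d^{-1}(1+|\mathbf p'|)^{-1}$, and
$$\int\frac{d^3p'}{|\mathbf p-\mathbf p'|\,|\mathbf p'-\mathbf p''|^2\,(1+|\mathbf p'|)}\le C\Big(1+\ln_+\frac1{|\mathbf p-\mathbf p''|}\Big).$$
Integration over the rod bounds these terms by $C\varepsilon^5(m/d)|\ln m|$.

Hence $\|g_i\|_*=O(\varepsilon^8|\ln\varepsilon|)$. The splitting used in item 2 applies also to $V_j$. It shows that $g_i$ is locally square integrable and is $O(\varrho^{-4})$ at infinity. A Neumann series therefore solves (17) among continuous functions on $\mathbb R^3$ that vanish at infinity, and
$$\sup|e_i|=O(\varepsilon^8|\ln\varepsilon|).\tag{18}$$
Interior Schauder estimates [17] give the same bound in $C^{3,1/2}(K)$. We set $U_2=\ln W-U_0-U_1$, which solves the third equation in (4).

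For fixed $\varepsilon$, each step is continuous in the data. If the trial data converge in $C^{1,1/4}$, then the $\widehat U_i$ converge uniformly on the closed half-plane and in $C^{3,1/4}(K)$.

On $K$ define $u_i$ by
$$U_0=\ln N+\delta u_0,\qquad U_1=\ln R+\delta u_1,\qquad U_2=\ln\frac\rho{NR}+\delta u_2 .$$
There $V_j=-\delta/r+O(\delta^3)$, and the other rings and halos contribute $O(\varepsilon^7)$. By (9) and (18) we have, in $C^{3,1/2}(K)$,
$$u_0=-\frac1r+\gamma_0\Phi-\alpha w^2y+O(\varepsilon^2),\qquad u_1=\gamma_1\Phi-\alpha y+O(\varepsilon^2),\qquad u_2=O(1).\tag{19}$$
The form $\omega$ vanishes when all $u_i$ vanish. Its components in $(x,y)$ are therefore $O(\delta)$ in $C^{1,1/2}(K)$.

Formula (12) defines $\mathcal D$ for all trial data, and we can now estimate it. The background contributes $-2\delta^2\alpha(1+2w^2)+O(m^3)$. The ring's own halo contributes $4\delta^2\Phi_{,y}(0)+O(\varepsilon^8)$, since $2\gamma_0+\gamma_1=2$. The other rings and halos contribute $O(m^2)$, and $\ln B$ contributes $O(\varepsilon^8)$. With (18) we obtain
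$$\mathcal D=2\delta^2\left[\,2\Phi_{,y}(0)-\alpha(1+2w^2)+O(\varepsilon^2|\ln\varepsilon|)\,\right].\tag{20}$$

### C. Distribution function

Let $m_*^2=1-v^2$, and rescale the conserved quantities by
$$E=N(1+\delta\xi),\qquad J_1=Rv\,\ell_1,\qquad J_2=\frac{\sqrt\delta\,d}{NR}\,\ell_2 .$$
Let $\chi(t)=\Lambda e^{-1/t}$ for $t>0$ and $\chi(t)=0$ otherwise. Let $\beta\ge0$ be a nonzero smooth function supported in $[-1,1]$. Over $K$ we take
$$F=\text{const}\cdot\chi'(\eta-\xi)\,\beta\Big(\frac{\ell_1^2-1}{\delta^2}\Big)\,\beta\Big(\frac{\ell_2^2-1}{\delta^2}\Big),\tag{21}$$
where $\eta$ is a cutoff energy. We express the positive constant through an amplitude $\mathcal N$, by requiring that $2\pi F\,dE\,dJ_1dJ_2$ equal $\mathcal N\chi'(\eta-\xi)\,d\xi$ times a probability measure in $(\ell_1,\ell_2)$.

The momenta are
$$p^0=(1+\delta\xi)e^{-\delta u_0},\qquad p^1=v\ell_1e^{-\delta u_1},\qquad p^2=\sqrt\delta\,\ell_2\,x^{-1}e^{-\delta u_2}.$$
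On the mass shell $\xi\ge\Psi_\ell$, where
$$1+\delta\Psi_\ell=e^{\delta u_0}\sqrt{m_*^2+(p^1)^2+(p^2)^2}.$$
Expanding in $\delta$ on the support of $F$ gives $\Psi_\ell=\Psi+O(\delta)$, with $\Psi:=1/(2x^2)+u_0-v^2u_1$. By (19),
$$\Psi=\Psi_0+\gamma\Phi+\alpha(v^2-w^2)y+O(\varepsilon^2),\qquad \Psi_0:=\frac1{2x^2}-\frac1r .\tag{22}$$

The stresses are integrals over $\Psi_\ell\le\xi\le\eta$. In this range $(p^0)^2=1+O(\delta)$ and $(p^1)^2=v^2+O(\delta)$, while the squares of the other momenta are $O(\delta)$. Thus $-WT^0{}_0=\mathcal N[\chi(\eta-\Psi)+O(\delta)]$ and $WT^1{}_1=\mathcal N[v^2\chi(\eta-\Psi)+O(\delta)]$, and the other diagonal components of $WT$ are $\mathcal N\,O(\delta)$. The sources produced by (21) are then
$$s_i=4\pi e^{2\nu}\mathcal N\left[\gamma_i\,\chi(\eta-\Psi)+O(\delta)\right].\tag{23}$$
The remainder is a smooth function of $(x,u_0,u_1,u_2,\eta)$, and all its derivatives are $O(\delta)$ on compact sets.

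## V. Equilibrium conditions

We must choose the trial data so that (15) agrees with (23) and every $\mathcal D_j$ vanishes. Put
$$q_j^*=\frac{1+2w_j^2}{2(v^2-w_j^2)},$$
and fix $q_\pm$ with $0<q_-<q_j^*<q_+$ for all $j$. The set $\{\Psi_0<-1/4\}$ is nonempty and lies in $x>1/2$, $r<4$. Fix $\Lambda$ so large that
$$\int x^{-1}\chi\left(-\tfrac14-\Psi_0\right)dV>q_+ .\tag{24}$$
For $L>4$ let $K_0=[1/L,L]\times[-L,L]$. We require $0\le\zeta\le1$, $\zeta=1$ on $K_0$, and $y\,\zeta_{,y}\le0$.

### A. Confinement of the halo

We first choose $L$ so that the cutoff has no effect in the limit $\varepsilon=0$. Suppose that a continuous function $\sigma$ solves
$$\sigma=\zeta x^{-1}\chi(\eta-\Psi),\qquad \Psi=\Psi_0+\gamma\Phi,\qquad \int\sigma\,dV\le q_+ .\tag{25}$$
We claim that $S=\{\Psi\le\eta\}$ lies in a compact subset of $x>0$ that does not depend on $L$, $\zeta$ or the solution.

Since $\Phi\le0$, condition (24) forces $\eta<-1/4$. The integral of $1/(x'|\mathbf p-\mathbf p'|)$ over the ball of radius $h$ about any point $\mathbf p$ is at most $Ch$. This follows by scaling and Hölder's inequality with exponents $7/4$ and $7/3$. Since $\sigma\le\Lambda/x$, for $0<h<H$ we get
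$$|\Phi(\mathbf p)|\le C\Lambda h+\frac1h\int_{|\mathbf p'-\mathbf p|<H}\sigma\,dV'+\frac{q_+}H .\tag{26}$$
In particular $\Phi$ is uniformly bounded. As $\Psi_0\ge1/(2x^2)-1/x$, the coordinate $x$ has a uniform positive lower bound on $S$.

At a point of $S$ with $r\ge8$ we have $\gamma|\Phi|\ge1/8$. Choose $h$ and $H$ so that the first and last terms of (26) are each at most $1/(32\gamma)$. The ball of radius $H$ about such a point then contains mass at least $h/(16\gamma)$. So $S$, viewed in $\mathbb R^3$, contains at most $16\gamma q_+/h$ points with $r\ge8$ at mutual distances $\ge2H$. By rotational symmetry this bounds $x$ from above on $S$.

To bound $y$, we show that the halo has no gap. Suppose that $\sigma$ vanishes on a plane $y=y_0>0$ but not everywhere above it. With $\widehat\chi(t)=\int_0^t\chi$, integration by parts gives
$$\int_{y>y_0}\sigma\,\Psi_{,y}\,dV=2\pi\int_{y>y_0}\zeta_{,y}\,\widehat\chi(\eta-\Psi)\,dx\,dy\le0 .$$
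On the other hand, $\Psi_{,y}=y/r^3+\gamma\Phi_{,y}$. The first term is positive. The self-force of the matter above the plane integrates to zero, and the matter below it gives a nonnegative contribution. This is a contradiction, and the same argument applies for $y_0<0$.

Thus, if $\sigma>0$ somewhere at height $y_1$, every plane strictly between $0$ and $y_1$ meets $S$. The bound on separated points then bounds $|y_1|$. Every point of $S$ with $r\ge8$ is within distance $H$ of the matter, so the claim follows.

We now fix $L$ so that $S$ always lies in the interior of $K_0$, and then fix $\zeta$ and $K$.

### B. Self-consistent sources

We define a map on trial data. After solving for the fields as in Sec. IV B, perform the following steps for each ring.

1. Define $\check\nu$ on $K$ by integrating $\omega$ from the lower left corner, first along the left edge and then horizontally. Then $\check\nu=O(\delta)$ in $C^{1,1/2}(K)$.
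2. Let $q'$ be the point of $[q_-,q_+]$ nearest to $q-\mathcal D$.
3. Choose $\eta$ so that $\sigma'=\zeta x^{-1}\chi(\eta-\Psi)$ has integral $q'$.
4. Compute the exact sources of (21), with $e^{2\nu}\mathcal N$ replaced by $(\delta/d)e^{2\check\nu}$. Multiply them by $\zeta$ and write the result in the form (15), with $\sigma'$ in place of $\sigma$. This defines $\tau_i'$.

The integral in step 3 vanishes at $\eta=\min_K\Psi$ and is strictly increasing in $\eta$ once it is positive. At $\eta=0$ it exceeds $q_+$, by (24) and because $\Psi\le\Psi_0+1/4$ for small $\varepsilon$. So $\eta$ exists, is unique, is bounded, and depends continuously on the data.

The bound $\sigma\le\Lambda/x$ alone controls $\Phi$ in $C^{1,1/2}(K)$. By (22), for small $\varepsilon$ the norm of $\sigma'$ is therefore bounded by a constant independent of $A$. We fix $A$ larger than this constant, and large enough that trial data exist. By (23), $\|\tau_i'\|_{C^{1,1/2}}\le C\varepsilon^3$, which is less than $\varepsilon^2$ for small $\varepsilon$. Hence the new data again satisfy (14).

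The set of trial data is convex and compact in $C^{1,1/4}$, and the map is continuous in that norm. Schauder's theorem states that a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point [17]. We therefore have a fixed point for every small $\varepsilon$.

For small $\varepsilon$, at every fixed point, $\Psi-\eta$ has a uniform positive lower bound on $K\setminus\operatorname{int}K_0$. Otherwise there would be a sequence of fixed points with $\varepsilon\to0$ along which $\sigma$ and $\eta$ converge, and whose limit solves (25) and has a point of $S$ outside $\operatorname{int}K_0$. This contradicts the choice of $L$.

Since $\Psi_\ell=\Psi+O(\delta)$, the function (21) vanishes on the mass shell over $K\setminus\operatorname{int}K_0$. The cutoff can thus be dropped. We define $f$ by (21) over each rectangle and as zero elsewhere. It is locally a function of the conserved quantities, so it solves the Vlasov equation.

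### C. Absence of conical singularities

At a fixed point $\sigma=x^{-1}\chi(\eta-\Psi)$, with support inside $K_0$. Hence
$$\int\sigma\,\Psi_{,y}\,dV=-2\pi\int_K\partial_y\,\widehat\chi(\eta-\Psi)\,dx\,dy=0 .$$
Insert (22). The self-force $\int\sigma\,\Phi_{,y}\,dV$ vanishes, and $\int\sigma\,yr^{-3}dV=-\Phi_{,y}(0)$. We find
$$\Phi_{,y}(0)=\alpha(v^2-w^2)\,q+O(\varepsilon^2).$$
This says that the halo passes the net outward force on its particles to the horizon. Equation (20) becomes
$$\mathcal D=4\delta^2\alpha\,(v^2-w^2)\left[\,q-q^*+O(\varepsilon|\ln\varepsilon|)\,\right].\tag{27}$$

At a fixed point we also have $q'=q$. If $\mathcal D>0$, step 2 forces $q=q_-$, and then (27) gives $\mathcal D<0$. If $\mathcal D<0$, step 2 forces $q=q_+$, and then (27) gives $\mathcal D>0$. Both cases are impossible. For every ring, therefore,
$$\mathcal D_j=0\quad\text{exactly},\qquad q_j=q_j^*+O(\varepsilon|\ln\varepsilon|).\tag{28}$$

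### D. The remaining Einstein equations

We have not yet shown that $\omega$ is closed. As in [11], this follows from a linear ordinary differential equation.

On $K$, equations (4) and (5) hold with $\nu=\check\nu$ and $\mathcal N=\delta/d$. Let $\theta=d\check\nu-\omega$. By step 1, $\theta_\rho=0$ on $K$, $\theta_z=0$ on the left edge, and $\partial_\rho\theta_z=\omega_{\rho,z}-\omega_{z,\rho}$. Identity (8) gives
$$\partial_\rho\theta_z=-\frac{s\,W_{,\rho}}{|\nabla W|^2}\,\theta_z ,$$
so $\theta=0$. Outside the matter, (8) gives $d\omega=0$ directly. Hence $\omega=d\nu$ for a function $\nu$ on the whole half-plane, which we normalize at infinity as in Sec. III B.

On the $j$th rectangle, $\nu=\check\nu+\nu_j$ for a constant $\nu_j$. We choose the amplitude of that halo to be $\mathcal N_j=e^{-2\nu_j}\delta/d_j$. Then (4) and (7) hold everywhere.

If the sources are $C^{k,1/2}$, then $W$ and $U_i$ are $C^{k+2,1/2}$. By (7), $\nu$ is then $C^{k+1,1/2}$, and so are the sources. Thus the metric and $f$ are smooth, and by Sec. II all the Einstein equations hold. The metric is admissible, so (28) and Sec. III B give a regular, asymptotically flat solution with the horizons stated in Theorem 1.

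## VI. Analysis

### A. Horizon geometry and halo masses

The distortion fields are uniformly $O(\delta)$. On a ring horizon put $z=c+m\cos\vartheta$. There $\rho e^{-V_j}\to2m\sin\vartheta$. Up to factors $1+O(\delta)$, we thus have
$$e^{U_1}=R,\qquad e^{U_2}=r_H\sin\vartheta,\qquad r_H:=\frac{2m}{NR}.$$
Along $z=c+m$ we have $2V_j-\ln\rho\to-\ln4m$. To the same accuracy, (11) gives $\kappa=N^2R/(4m)$. Since $\kappa\,e^{\nu+U_1+U_2}=B$ on the horizon, its metric is
$$R^2d\psi^2+r_H^2\,(d\vartheta^2+\sin^2\vartheta\,d\phi^2),$$
with relative errors $O(\delta)$. This is part (b) of Theorem 1.

By (13), (15) and (16),
$$M_j^H=\frac{3\pi}2m_j\left[1+O(\varepsilon^5)\right],\qquad M_j^{\rm halo}=\frac{3\pi}2m_j\left[\gamma_0q_j+O(\varepsilon^2)\right].$$
The first formula also holds for the central horizon, with $m_0=r_0^2/4$. By (28) the ratio of the two masses tends to $\gamma_0q_j^*$, which is (1). This completes the proof of Theorem 1.

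For a single ring without a central black hole we obtain
$$\frac M{M^H}\longrightarrow\frac43+\frac2{3v^2}.\tag{29}$$
As $v$ ranges over $(0,1]$, this limit takes every value in $[2,\infty)$.

### B. A lower bound on the mass

We now allow any matter and any thickness. Consider an admissible single ring ($n=1$, $r_0=0$) with horizon rod $|z-c|\le m$ and no conical singularity. Let $\widetilde\nu$, $\widetilde k$ and $\widetilde\kappa$ belong to the asymptotically flat vacuum ring with the same rods, and put $\widehat\nu=\nu-\widetilde\nu$. Let
$$\Gamma=(\widehat U_0-\widehat U_2)(0,c+m)$$
be the difference of the distortion fields at the inner edge of the ring. We use Brill's method [18], comparing with the vacuum solution that has the same rods, as Alaee, Khuri and Kunduri do for toric four-manifolds [19].

The trace of (3) gives
$$-\tfrac{8\pi}3e^{2\nu}T=-\Delta_2\nu-\Delta_2\ln W-\tfrac12|\nabla\ln W|^2-\tfrac12\sum_i|\nabla U_i|^2 .$$
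Subtract the same equation for the vacuum ring and multiply by $\rho$. The result is
$$\rho\Big[-\tfrac{8\pi}3e^{2\nu}T+\tfrac12|\nabla\ln B|^2+\tfrac12\sum_i|\nabla\widehat U_i|^2\Big]=-\operatorname{div}\mathcal J,\tag{30}$$
where
$$\mathcal J=\rho\nabla(\widehat\nu+\ln B)-\widehat\nu\,\nabla\rho+\rho\sum_i\widehat U_i\nabla\widetilde U_i .$$
Let $I$ be the integral of the left side of (30) over the half-plane. We evaluate it through the boundary terms.

By Sec. III B, $\mathcal J$ is bounded near the corners, so they contribute nothing. On a rod of type $i$ we have $\mathcal J_\rho=\widehat U_i-\widehat\nu=\ln(k/\widetilde k)$. This vanishes on the semi-infinite rods. On the inner disk, whose rod has length $|c|-m$, we have $k=1$, while (12) gives
$$\ln\widetilde k=\frac12\ln\frac{|c|+m}{|c|-m}.$$
On the horizon, (11) gives $\ln(\widetilde\kappa/\kappa)=\ln\widetilde k-\Gamma$, with this same $\widetilde k$.

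At infinity $\ln B=O(\varrho^{-2})$ and $\widehat U_i=-\widehat m_i/\varrho+O(\varrho^{-2})$, where $\sum_i\widehat m_i=0$. With $z=\varrho\cos\vartheta$, equation (10) gives
$$\widehat\nu=-\frac{\widehat m_1(1+\cos\vartheta)+\widehat m_2(1-\cos\vartheta)}{2\varrho}+O(\varrho^{-2}).$$
To leading order, the radial component of $\mathcal J$ is $\sin\vartheta\,[\frac12(\widehat U_1+\widehat U_2)-2\widehat\nu]$. Its outward flux is $\widehat m_1+\widehat m_2=-\widehat m_0$. Since $2M/(3\pi)=m+\widehat m_0$, the divergence theorem yields the exact formula
$$\frac{2M}{3\pi}=m+\frac{|c|+m}2\,\ln\frac{|c|+m}{|c|-m}-2m\Gamma+I .\tag{31}$$

**Theorem 2.** *Consider an admissible single black ring without conical singularities. If $T\le0$, $T^\rho{}_\rho+T^z{}_z\ge0$ and $\Gamma\le0$, then*
$$M>2M^H=\frac{3\kappa\mathcal A}{8\pi}.$$
*The constant 2 cannot be increased. The hypothesis $\Gamma\le0$ is automatic if $W=\rho$ throughout the matter and the null energy condition holds.*

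*Proof.* The condition $T\le0$ gives $I\ge0$. The logarithmic term in (31) exceeds $m$, because $\ln t>1-1/t$ for $t>1$. Hence $M>3\pi m$. By (4), $B$ is subharmonic in $\mathbb R^4$, and it tends to 1, so $B\le1$. Equation (13) then gives $M^H\le3\pi m/2$, which proves the inequality.

If $W=\rho$, the null energy condition gives
$$\Delta(\widehat U_0-\widehat U_2)=8\pi e^{2\nu}\,(T^\phi{}_\phi-T^t{}_t)\ge0 ,$$
and $\Gamma\le0$ follows from the maximum principle.

Collisionless matter always satisfies the first two hypotheses. The single rings of Theorem 1 have $\Gamma=\delta\,[2\Phi(0)+O(\varepsilon^2)]$. This is negative for small $\varepsilon$, because $\Phi(0)\le-q_-/\max_Kr$. For $v=1$ their ratio $M/M^H$ tends to 2, by (29). ∎

## VII. Summary

We have shown that a static black ring can be held in equilibrium, in an asymptotically flat spacetime, by neutral particles that interact only through gravity. Near the horizon the solution is a distorted vacuum ring. Its distortion is produced by a smooth halo that solves the Vlasov equation in the full metric, and every axis is regular. The same argument gives static systems of any number of concentric rings, with or without a central black hole. Under the hypotheses of Theorem 2, the matter carries more Komar mass than a single ring that it supports, and thin rings held by massless particles approach equality.

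The existence proof is restricted to thin rings and does not address uniqueness or stability. We have also not determined whether $\Gamma\le0$ follows from the energy conditions when $W\ne\rho$. If it does, the bound $M>2M^H$ holds for every regular admissible single ring with collisionless matter.
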